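\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Relativistic DNLS and Admissible Dispersions\\ of Kaup--Newell Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the bi-Hamiltonian equations of the Kaup--Newell hierarchy whose Hamiltonian is analytic on a ball of $L^2(\mathbb R)$. The dispersion determines the equation, and it must continue holomorphically to a sector whose angle is fixed by the mass. These equations are globally well-posed in the critical space $L^2$, with unconditional uniqueness. For the relativistic derivative NLS (RDNLS) equation we obtain a nonperturbative definition, the sharp mass threshold $2\pi$, and the nonrelativistic limit with optimal error at every order.
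\end{abstract}

\noindent\emph{Key words:} Kaup--Newell hierarchy; relativistic DNLS; recursion operator; commuting flows.

\noindent\emph{Mathematics Subject Classification:} 35Q55; 37K10.

\section{Introduction}

The derivative nonlinear Schr\"odinger (DNLS) equation arose as a model of Alfv\'en waves in a magnetized plasma \cite{Mio,M}. It is the first nonlinear member of the Kaup--Newell (KN) hierarchy \cite{KN}. Its global well-posedness on the line, for data of any size, was proved in $H^{1/2}$ \cite{BP}, then in $H^{1/6}$ \cite{KNV,HKV}, and finally in $L^2$ \cite{HKNV}. Higher polynomial flows were studied in \cite{Adams}.

The idea of prescribing the dispersion by a function of the recursion operator goes back to \cite{AKNS}. The relativistic dispersion was treated in this way by Pashaev \cite{P} for NLS, and by Pashaev and Lee \cite{PL} for the KN hierarchy. In \cite{PL} the dispersion is arbitrary, and the RDNLS equation, its Lax pair and its nonrelativistic limit are understood as formal series. Fractional dispersions were studied by inverse scattering, for smooth decaying potentials, in \cite{ABC,ALZ}. For the Toda lattice, a flow was attached to every real entire function in \cite{OR}. We know of no well-posedness theorem for RDNLS, and of no result that says which dispersions can occur.

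Here we answer both questions. Write the dispersion as $E(p)=E(0)+pF(p)$.
\begin{itemize}
\item A bi-Hamiltonian equation with an analytic Hamiltonian on the ball $\|\psi\|_{L^2}^2<M$ exists if and only if $F$ is bounded and holomorphic in a double sector around the real axis and $M$ does not exceed an explicit number $M_*(F)$. It is then unique (Theorem~\ref{class}).
\item The equation is globally well-posed for $L^2$ data of any mass whose eigenvalues lie in the domain of $F$. Solutions are unique among all continuous solutions in this set (Theorem~\ref{gwp}).
\item For RDNLS these data form an open dense subset of $L^2$, and $M_*=2\pi$ (Theorem~\ref{rel}).
\item As $c\to\infty$, RDNLS converges to DNLS for data of any mass in $H^{1/6}$. For Schwartz data, the $n$-th truncation of the series of \cite{PL} has error $O(|t|c^{-2n})$ for all times (Theorem~\ref{limit}).
\end{itemize}
We use the method of commuting flows \cite{KV,KNV} and the equicontinuity theorems of \cite{HKV,KNV}, which are stated where they are needed.

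The plan of the paper is the following. Section~\ref{s2} constructs the resolvent of the recursion operator. In Section~\ref{s3} we define functions of this operator, derive the linear problem and work out the one-soliton example. Section~\ref{s41} contains the classification and Section~\ref{s42} the Cauchy problem. RDNLS and its nonrelativistic limit are treated in Section~\ref{s5}. The remaining questions are listed in the conclusions.

\section{KN hierarchy and resolvent of recursion operator}\label{s2}

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and call $\|\psi\|^2$ the mass. Let $D=-i\partial$, $\partial^{-1}=\int_{-\infty}^x$, and
\[
\langle (u,v),(f,g)\rangle=\int (vf+ug)\,dx .
\]
For a pair $\Psi=(q,r)$ in $L^2$, the recursion operator is defined on pairs in $H^1$ by
\[
\R(u,v)=\R_0(u,v)+\Psi\,\partial^{-1}(ru_x+qv_x),\qquad \R_0=\sigma_3D .
\]
We identify $\psi$ with the pair $(\psi,\bar\psi)$, and call such pairs real. For them $\R$ is the operator $2\mathcal M$ of \cite{PL} with $\kappa^2=-1$. The other sign is obtained by the reflection $x\to-x$. After the phase $e^{-iE(0)t}$ is removed, the equation of \cite{PL} with dispersion $E$ reads
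\begin{equation}\label{eq}
\psi_t=-\partial_xG_F(\psi),\qquad (G_F,\bar G_F)=F(\R)\Psi .
\end{equation}
For $F=p/2m$ this is the DNLS equation
\begin{equation}\label{dnls}
2mi\psi_t+\psi_{xx}+i(|\psi|^2\psi)_x=0 .
\end{equation}

\subsection{Determinant and Green function}

The spectral problem, with $z=2\lambda$ in the notation of \cite{PL}, is
\[
\phi_x=U\phi,\qquad U=i\begin{pmatrix} z/2&q\\ -zr/2&-z/2\end{pmatrix}=\frac{iz}2\sigma_3+W .
\]
Its perturbation determinant \cite{KNV,HKV} is
\[
a(z)=\det(1-K),\qquad K=\tfrac z2(\partial-\tfrac{iz}2)^{-1}q\,(\partial+\tfrac{iz}2)^{-1}r,\qquad z\notin\mathbb R .
\]
It is invariant under the scaling $\Psi\to\sqrt\lambda\,\Psi(\lambda x)$, $z\to\lambda z$. For real pairs $a(\bar z)=\overline{a(z)}$. We introduce the sectors
\[
\Sigma_\theta=\{z\ne0:|\arg(-z)|<\theta\},\qquad S_\epsilon=\Sigma_\epsilon\cup(-\Sigma_\epsilon).
\]
In this section $0\neq z\notin S_\epsilon$, and the constants depend only on $\epsilon$ and on a bound for $\|\Psi\|$.

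The Hilbert--Schmidt norm of $(\partial\mp iz/2)^{-1}q$ equals $|\im z|^{-1/2}\|q\|$. So $K$ is bounded in trace norm, and $a$ is holomorphic, bounded and Lipschitz in $\Psi$, uniformly in $z$. For $\Psi\in C_c^\infty$ the operator norm of $K$ is $O(\min(|z|^{1/2},|z|^{-1}))$. By density it tends to zero at $0$ and $\infty$ for every $\Psi$. Hence $|a|$ is bounded below near these two points, and $a$ has finitely many zeros outside $S_\epsilon$.

Let $a(z)\ne0$. By scaling we may take $|z|=1$. Put $\mathcal G_0=(\partial-\frac{iz}2\sigma_3)^{-1}$. The Schur complement of $1-\mathcal G_0W$ is $1-K$, whose inverse has norm at most $C/|a|$ \cite{Simon}. Also $\mathcal G_0$ maps $L^1+L^2$ to $L^\infty$, and $L^2$ to $H^1$. Therefore $\mathcal G=(\partial-U)^{-1}\colon L^2\to H^1$ exists and has norm at most $C/|a|$. Its kernel is
\[
\mathcal G(\cdot,y)=\mathcal G_0(\cdot,y)+\mathcal G[W\mathcal G_0(\cdot,y)],
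\]
where $\|W\mathcal G_0(\cdot,y)\|$ is bounded and tends to zero as $|y|\to\infty$. On each side of the diagonal this kernel has the form $\Xi(x)\,\mathrm{const}\,\Xi(y)^{-1}$, with $\Xi$ a fundamental matrix. So the matrix
\[
P(x)=\pm\big(\mathcal G(x+0,x)+\mathcal G(x-0,x)\big),\qquad \pm=\operatorname{sgn}\im z,
\]
solves $P_x=[U,P]$, is bounded by $C/|a|$, and tends to $\sigma_3$ at both infinities. Its trace and determinant are constant, and we can write
\begin{gather}
P=\begin{pmatrix}\gamma&2u\\-zv&-\gamma\end{pmatrix},\qquad \gamma^2=1+2zuv,\label{P}\\
(z-D)u=q\gamma,\qquad (z+D)v=r\gamma,\qquad \gamma_x=iz(ru-qv)=ru_x+qv_x.\label{sys}
\end{gather}
Thus $\Psi_z=(u,v)$ satisfies $(z-\R)\Psi_z=\Psi$. Undoing the scaling, we have
\begin{equation}\label{bound}
|z|\,\|\Psi_z\|+\|\partial\Psi_z\|+\|\gamma\|_\infty\le C/|a(z)| .
\end{equation}
From $d\log a=-\tr[(\mathcal G-\mathcal G_0)\,dW]$ we get the gradient formula (cf.\ \cite{HKNV})
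\begin{equation}\label{grad}
d\log a(z)=\pm\tfrac{iz}2\langle\Psi_z,d\Psi\rangle .
\end{equation}

We shall use the following remark twice.

\smallskip
$(*)$ \emph{If $a(z)\neq0$, a bounded traceless solution of $Z_x=[U,Z]$ that tends to zero at $-\infty$ vanishes identically.}
\smallskip

Indeed, $\det Z=0$, so $Z=(\phi_1,\phi_2)^T(-\phi_2,\phi_1)$ with $\phi$ a bounded solution of $\phi_x=U\phi$. Then $\phi=\mathcal G_0W\phi\in H^1$, and so $\phi=0$.

By dominated convergence, $\R-\R_0$ is compact from $H^1$ to $L^2$. So $z-\R$ is Fredholm of index zero. An element of its kernel gives a solution of \eqref{sys} with $\gamma(-\infty)=0$, that is, a matrix as in $(*)$. Conversely, a zero of $a$ gives $\phi\in H^1$, and then $Z$ gives an eigenvector of $\R$. Hence the non-real spectrum of $\R$ consists of the zeros of $a$, which we call eigenvalues, and $\Psi_z=(z-\R)^{-1}\Psi$.

For a real pair, every eigenvalue satisfies
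\begin{equation}\label{mass}
4|\arg(-z)|\le\|\psi\|^2 .
\end{equation}
This is known from the trace formula \cite{BP,HKV}, and here is a direct proof. By Hurwitz's theorem we may assume $\psi\in C_c^\infty$. Let $\eta=\im z>0$, let $\phi$ be the eigenfunction, and put $\varrho=2|\phi_2|^2-z|\phi_1|^2$. Then $\arg\varrho$ goes from $0$ at $-\infty$ to $\arg(-z)$ at $+\infty$, while
\[
-(\arg\varrho)_x=\frac{2\eta\im(\bar\psi\phi_1\bar\phi_2\varrho)-4\eta^2|\phi_1\phi_2|^2}{|\varrho|^2}\le\frac{|\psi|^2}4 .
\]

\subsection{Square function estimate}

For a function $f$, or by summation for a pair, let
\[
h_f(k)=\int\frac{|\hat f(p)|}{k+|p|}\,dp,\qquad k>0 .
\]
The inequalities of Hilbert and Cauchy--Schwarz give
\[
\|h_f\|_{L^2(0,\infty)}+\sup_k\sqrt k\,h_f(k)\le C\|f\| .
\]
By density, $\sqrt k\,h_f(k)\to0$ as $k\to0$ and as $k\to\infty$. A bounded set in $L^2$ is called equicontinuous if $\int_{|p|>N}|\hat f|^2\to0$ uniformly on it. Splitting $f$ at frequency $N$, we see that $\sqrt k\,h_f(k)$ and $\|h_f\|_{L^2(k,\infty)}$ tend to zero as $k\to\infty$, uniformly on such a set.

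Put $k=|z|$. We have $\|(z\mp D)^{-1}f\|_\infty\le Ch_f(k)\le Ck^{-1/2}\|f\|$. So, when $\sqrt k\,h_\Psi(k)$ is small enough, the map
\[
(u,v)\mapsto(z-\R_0)^{-1}\big(\Psi\sqrt{1+2zuv}\big)
\]
is a contraction on a ball of radius $Ch_\Psi(k)$ in $L^\infty$. Its fixed point solves \eqref{sys} with $\gamma=\sqrt{1+2zuv}$, and therefore equals $\Psi_z$. This gives
\[
\|\gamma-1\|_\infty\le Ck\,h_\Psi(k)^2,\qquad \|\gamma-1\|\le Ck\|u\|\,\|v\|_\infty\le C\|\Psi\|\,h_\Psi(k).
\]
The nonlinear part of the resolvent is
\[
N_z=\Psi_z-(z-\R_0)^{-1}\Psi=(z-\R_0)^{-1}\big((\gamma-1)\Psi\big).
\]
Moving the free resolvent onto a test pair $f$, we obtain the basic estimate
\begin{equation}\label{key}
|\langle N_z,f\rangle|\le C\|\Psi\|^2\,h_\Psi(|z|)\,h_f(|z|).
\end{equation}
It holds for all small and all large $|z|$, locally uniformly in $\Psi$. It holds for all $z\notin S_\epsilon$ when $\|\Psi\|$ is small.

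\section{Holomorphic dispersion and KN hierarchy}\label{s3}

Let $\Omega\subset\mathbb C$ be open, symmetric under conjugation, and contain some $S_\epsilon$. Let $\mathcal A(\Omega)$ be the set of functions holomorphic in $\Omega$ and bounded on some $S_\epsilon$. We call $F$ real if $F(\bar z)=\overline{F(z)}$. We denote by $\mathcal U_\Omega$ the set of $\psi\in L^2$ with all eigenvalues in $\Omega$.

Given $F\in\mathcal A(\Omega)$ and $\psi\in\mathcal U_\Omega$, choose a small $\epsilon<\pi/4$ with no eigenvalue on $\partial S_\epsilon$. Let $\Delta$ be the union of $S_\epsilon$ and small discs around the remaining eigenvalues, placed symmetrically. Let $\Gamma$ be its positively oriented boundary. The set
\[
\OO_\Delta=\Big\{\Psi:\ \inf_{0\ne z\notin\Delta}|a(z)|>0\Big\}
\]
is open and contains $\psi$. On it we define
\begin{equation}\label{calc}
F(\R)\Psi=F(\R_0)\Psi+\frac1{2\pi i}\int_\Gamma F(w)N_w\,dw .
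\end{equation}
By \eqref{bound}, \eqref{key} and the Cauchy--Schwarz inequality in $|w|$, this improper integral converges in $L^2$ and is locally bounded. Hence it is holomorphic in $\Psi$, and it is $O(\|\Psi\|^3)$ at the origin. For real $F$ it maps real pairs to real pairs.

Since $k\,h_\Psi(k)h_f(k)\to0$ at $0$ and $\infty$, Cauchy's theorem applies. It shows that \eqref{calc} does not depend on $\Delta$, and that it has the usual meaning for bounded rational $F$.

As in the calculus of sectorial operators \cite{Mc}, we put $F_n=F\,e^{-(p^2+p^{-2})/n}$. Then
\begin{equation}\label{reg}
F_n(\R)\Psi=\frac1{2\pi i}\int_\Gamma F_n(w)\Psi_w\,dw\ \longrightarrow\ F(\R)\Psi
\end{equation}
in $L^2$, with locally uniform bounds. From $\R\Psi_w=w\Psi_w-\Psi$ we get $\R F_n(\R)\Psi=(pF_n)(\R)\Psi$. The operator $\R$ is closed, so whenever $F$ and $pF$ both belong to $\mathcal A(\Omega)$,
\begin{equation}\label{mult}
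F(\R)\Psi\in H^1,\qquad \R F(\R)\Psi=(pF)(\R)\Psi .
\end{equation}

\subsection{Linear problem}

For $0\ne z\in\Omega$ let $F^z(p)=(F(p)-F(z))/(p-z)$, and put
\[
(G_1,G_2)=F(\R)\Psi,\qquad(\tilde u,\tilde v)=F^z(\R)\Psi,\qquad\tilde\gamma=F(z)+\partial^{-1}(r\tilde u_x+q\tilde v_x).
\]
By \eqref{mult}, $(D-z)\tilde u+q\tilde\gamma=G_1$ and $-(D+z)\tilde v+r\tilde\gamma=G_2$. Substituting these relations, we find that
\[
V=-\frac i2\begin{pmatrix}z\tilde\gamma&2(G_1+z\tilde u)\\-z(G_2+z\tilde v)&-z\tilde\gamma\end{pmatrix}
\quad\text{satisfies}\quad
V_x-[U,V]=-i\partial\begin{pmatrix}0&G_1\\-zG_2/2&0\end{pmatrix}.
\]
Thus \eqref{eq} is equivalent to $U_t-V_x+[U,V]=0$ in the sense of distributions. This is the divided-difference Lax pair of \cite{PL}, now defined for $L^2$ potentials.

Take $F=1/(w-p)$, that is, the vector field $\dot\Psi=-\partial\Psi_w$. Then
\[
V=\frac{-i}{2(w-z)}\begin{pmatrix}z\gamma_w&2wu_w\\-zwv_w&-z\gamma_w\end{pmatrix},
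\]
where the subscript shows the spectral parameter. For $a(z)\ne0$, the remark $(*)$ applies to $Z=\dot P-[V,P]$ and gives $\dot P=[V,P]$. In components,
\[
\dot u_z=i\,\frac{wu_w\gamma_z-zu_z\gamma_w}{w-z},\qquad \dot v_z=-i\,\frac{wv_w\gamma_z-zv_z\gamma_w}{w-z}.
\]
These expressions are symmetric in $z$ and $w$, so the fields $\partial\Psi_z$ and $\partial\Psi_w$ commute. Next, $\tr(P\dot U)=\partial\tr(PV)$, and $\tr(PV)$ has equal limits at $\pm\infty$. By \eqref{grad}, $a(z)$ is conserved. Finally, the derivative of $\int qr$ is $-\int\partial\gamma_w=0$.

\subsection{One-soliton example}\label{s32}

For $\zeta=\xi+i\eta$ with $\eta>0$, and $b\in\mathbb C$, put
\[
g=e^{i\zeta x+b},\qquad\omega=\frac{|g|^2}{2(\zeta-\bar\zeta)^2},\qquad\tau=1+\zeta\omega,\qquad Y=\frac g{\zeta\tau},\qquad Q=DY=\frac{g\bar\tau}{\tau^2}.
\]
This is the one-soliton potential of \cite{KN}, and its only eigenvalues are $\zeta$ and $\bar\zeta$. A change of $b$ amounts to a translation and a phase rotation. From $\omega_x=i(\zeta-\bar\zeta)\omega$ we find $|Q|^2=4(\arg\tau)_x$. So
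\[
\|Q\|^2=4\theta,\qquad\theta=|\arg(-\zeta)| .
\]
We also find $(D-\zeta)Y=(\bar\zeta-\zeta)g\omega/\tau^2$, and then $(D-\bar\zeta)(D-\zeta)Y+|Q|^2Q=0$.

At $\psi=Q$ we have $\R(Y,\bar Y)=\Psi$ and $\R\Psi=(DQ+|Q|^2Q,\ \mathrm{c.c.})$. So $\R$ preserves the plane spanned by $\Psi$ and $(Y,\bar Y)$, with eigenvalues $\zeta$ and $\bar\zeta$. For real $F$, \eqref{reg} now gives
\begin{equation}\label{sol}
G_F(Q)=\alpha Q+\beta Y,\qquad\text{where}\quad\zeta F(\zeta)=\alpha\zeta+\beta,\quad\alpha,\beta\in\mathbb R .
\end{equation}
Therefore $e^{-i\beta t}Q(x-\alpha t)$ solves \eqref{eq}.

On real pairs, the transpose of $\R$ is
\[
\R^tf=Df+\mathcal Q_\psi f,\qquad\mathcal Q_\psi f=-\partial\Big(\psi\int_x^\infty2\re(\bar\psi f)\Big).
\]
Let $\delta=(\delta\zeta,\delta b)$ be a variation of the parameters. We claim that
\begin{equation}\label{tangent}
\R^t\,\delta Q=\delta'Q,\qquad\text{where}\quad\delta'\zeta=\zeta\,\delta\zeta,\quad\delta'b=\zeta\,\delta b+\delta\zeta .
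\end{equation}
Put $\mu=\int_x^\infty|Q|^2$. Then $e^{i\mu}=(\bar\tau/\tau)^2$, and
\[
\R^t\delta Q=D(\delta Q-iQ\,\delta\mu)=D\big[(\bar\tau/\tau)^2\,\delta(g/\bar\tau)\big].
\]
With $\ell=ix\,\delta\zeta+\delta b$, both the square bracket and $\delta'Y$ are equal to
\[
\frac g{\tau^2}\Big\{\ell+\omega\Big(2\bar\zeta\,\frac{\delta\zeta-\delta\bar\zeta}{\zeta-\bar\zeta}-\bar\zeta\bar\ell-\delta\bar\zeta\Big)\Big\}.
\]
This proves \eqref{tangent}.

\section{DNLS with arbitrary dispersion}

\subsection{Admissible dispersions}\label{s41}

We now ask which dispersions can occur, without assuming formula \eqref{calc}. Let $\mathcal B_M=\{\psi:\|\psi\|^2<M\}$, where $0<M\le\infty$. Consider a real analytic functional $\HH\colon\mathcal B_M\to\mathbb R$ with $\HH(0)=0$, invariant under $\psi\to e^{i\alpha}\psi$. Its gradient $G$ is defined by $d\HH[f]=2\re\int\bar Gf$, and it generates the equation $\psi_t=-G_x$.

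We call $\HH$ \emph{admissible} if the one-form $d\HH\circ\R^t$ is closed on $\mathcal B_M\cap H^1$. This says that $\R(G,\bar G)$ is again a gradient. It is the bi-Hamiltonian property \cite{Magri} which all the flows of the hierarchy share.

\paragraph{Existence.}
Let $F\in\mathcal A(\Omega)$ be real and suppose that $\mathcal B_M\subset\mathcal U_\Omega$. By \eqref{grad} and \eqref{reg}, the forms $\langle F_n(\R)\Psi,\cdot\rangle$ and
\[
\langle F_n(\R)\Psi,\R^t\cdot\rangle=\langle(pF_n)(\R)\Psi,\cdot\rangle
\]
are closed. Their integrals over triangles pass to the limit. So $G_F$ is the gradient of an admissible functional with quadratic part $\int F|\hat\psi|^2dp$.

\paragraph{Uniqueness.}
Let $\HH$ be admissible. Let $\mathcal T$ be the symmetric real $n$-linear form of its lowest nonzero Taylor term at the origin. The lowest order of the closedness condition gives, after polarization,
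\[
\mathcal T(Df_1,f_2,f_3,\dots)=\mathcal T(f_1,Df_2,f_3,\dots),\qquad f_1,f_2\in H^1 .
\]
So the bounded real-linear operator defined by the first two arguments commutes with $D$, and hence with its spectral projections. For any finite partition of the frequency axis, with $f=\sum f_j$ the corresponding decomposition, we get
\[
|\mathcal T(f,\dots,f)|=\Big|\sum_j\mathcal T(f_j,\dots,f_j)\Big|\le C\sum_j\|f_j\|^n .
\]
For $n>2$ the right side can be made arbitrarily small. Therefore $n=2$. By phase invariance the operator is then complex-linear, so it is a Fourier multiplier. Thus
\begin{equation}\label{quad}
\HH=\int F|\hat\psi|^2\,dp+O(\|\psi\|^4)
\end{equation}
with a real $F\in L^\infty$, which we call the symbol of $\HH$. Applied to a difference, this argument shows that the symbol determines $\HH$. Translation preserves admissibility and the symbol, so $\HH$ is translation invariant.

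\paragraph{The negative half-line.}
The value $e(\zeta)=\HH(Q)$ is defined for $0<\theta<\min(M/4,\pi)$ and does not depend on $b$. By \eqref{tangent}, the restriction of $d\HH\circ\R^t$ to the solitons is
\[
\zeta e_\zeta\,d\zeta+\bar\zeta e_{\bar\zeta}\,d\bar\zeta .
\]
It is closed, so $(\zeta-\bar\zeta)e_{\zeta\bar\zeta}=0$. Hence $e$ is harmonic.

Write $\zeta=-e^{s-i\theta}$. By \eqref{quad}, $|e|\le C\theta$ for small $\theta$, uniformly in $s$. So the odd extension of $e$ in $\theta$ is harmonic, and its gradient is bounded in a narrow strip around $\theta=0$. Therefore
\[
F_-=\tfrac14(e_\theta-ie_s)
\]
is holomorphic in $\Sigma_{\min(M/4,\pi)}$ and bounded in some $\Sigma_\epsilon$. Moreover $F_-(-e^s)=\lim_{\theta\to0}e/4\theta$.

We compute this limit from \eqref{quad}. Let $\pi_\theta$ be the probability measure $|\hat Q|^2dp/4\theta$ for $s=0$. By scaling,
\[
\frac e{4\theta}=\int F(e^sp)\,d\pi_\theta(p)+O(\theta).
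\]
For $\theta\le\pi/2$ we have $|\tau_x|\le2\eta|\tau|$, and so $|(D-\zeta)Q|\le6\eta|Q|$. Thus $\pi_\theta$ concentrates at $p=-1$, and the integral tends to $F(-e^s)$ in $L^1_{\rm loc}(ds)$. We conclude that $F=F_-$ almost everywhere on $(-\infty,0)$.

\paragraph{The positive half-line.}
Write $\HH=\sum\HH_{2n}$ near the origin. Admissibility means that $d\HH_2\circ D$ and all the forms $d\HH_{2n+2}\circ D+d\HH_{2n}\circ\mathcal Q$ are closed. The reflection $\check\psi(x)=\psi(-x)$ changes the sign of $D$. It changes $\mathcal Q_\psi f$ only by a real multiple of $\psi_x$, which every $d\HH_{2n}$ annihilates. Hence
\[
\sum_n(-1)^{n-1}\HH_{2n}(\check\psi)
\]
is admissible on a small ball, with symbol $F(-p)$. By the previous step, $F|_{(0,\infty)}$ has a bounded holomorphic extension $F_+$ to some sector $-\Sigma_\epsilon$.

In view of \eqref{mass} and uniqueness, it follows that $G=G_F$ on every $\mathcal B_{M'}$ with $M'<\min(M,4\pi)$. Here $\Omega=S_\epsilon\cup\Sigma_{M'/4}$, with $\epsilon$ so small that $\Omega$ has two components.

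\paragraph{Masses above $4\pi$.}
Let $M>4\pi$, so that $F_-$ is holomorphic in $\mathbb C\setminus[0,\infty)$. We show that it agrees with $F_+$. Take $\xi>0$, put $\varphi=\arg\zeta$, and choose $b$ so that $\tau=1-e^{i\varphi-2\eta x}$. Then $Y$ is a multiple of $e^{i\xi x}/\sinh(\eta x-i\varphi/2)$. For a suitable phase, a residue calculation gives
\[
\hat Y_\eta(p)=2\sqrt\pi\,|\zeta|^{-3/2}\,\frac{e^{(p-\xi)\varphi/2\eta}}{1+e^{\pi(p-\xi)/\eta}},\qquad\hat Q_\eta=p\hat Y_\eta .
\]
As $\eta\to0$, these functions converge in $L^2$, locally uniformly in $\xi$, to linearly independent functions $Y_0$ and $Q_0$. The second one is the algebraic soliton, of mass $4\pi$. Since $\varphi/\eta=1/\xi+O(\eta^2)$, we have in $L^2$
\begin{gather*}
Y_\eta-Y_0=\eta^{1/2}f_\eta+O(\eta^{3/2}),\qquad Q_\eta-Q_0=\xi\eta^{1/2}f_\eta+O(\eta^{3/2}),\\
\hat f_\eta=\frac{2\sqrt\pi\,\xi^{-3/2}\eta^{-1/2}\operatorname{sgn}(p-\xi)}{1+e^{\pi|p-\xi|/\eta}} .
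\end{gather*}
The norm $\|f_\eta\|$ does not depend on $\eta$. The functions $\hat f_\eta$ concentrate at $\xi$, so $f_\eta\rightharpoonup0$ and $\|h_{f_\eta}\|_{L^2}\to0$.

By \eqref{sol}, $G(Q_\eta)=\alpha_\eta Q_\eta+\beta_\eta Y_\eta$, with $\alpha_\eta+\beta_\eta/\zeta=F_-(\zeta)$. The map $G$ is analytic at $Q_0$. Hence $(\alpha_\eta,\beta_\eta)=(\alpha_0,\beta_0)+O(\eta^{1/2})$, and $F_-$ extends continuously to the positive axis from above. Subtract $G(Q_0)$, divide by $\xi\eta^{1/2}$, and take the real scalar product with $f_\eta$. This gives
\[
\big(dG(Q_0)f_\eta,f_\eta\big)=F_-(\xi+i0)\,\|f_\eta\|^2+o(1).
\]
On the other hand, \eqref{calc}, \eqref{key} and Cauchy's estimate give, for small $\psi$,
\[
\big|\big((dG(\psi)-F(D))f_\eta,f_\eta\big)\big|\le C\|f_\eta\|\,\|h_{f_\eta}\|_{L^2}\to0 .
\]
For $\psi=\lambda Q_0$, this scalar product is holomorphic in $\lambda$ in a fixed neighborhood of $[0,1]$, and bounded there uniformly in $\eta$. By Vitali's theorem it tends to zero at $\lambda=1$ as well. Hence $F_-(\xi+i0)=F_+(\xi)$ for all $\xi>0$. By Schwarz reflection, $F$ is holomorphic in $\mathbb C\setminus\{0\}$.

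\medskip
To state the result, put $M_*(F)=\infty$ if $F$ continues holomorphically to $\mathbb C\setminus\{0\}$. Otherwise put $M_*(F)=4\theta_*$, where $\theta_*\le\pi$ is the largest angle such that $F|_{(-\infty,0)}$ continues to $\Sigma_{\theta_*}$. The conditions found above are also sufficient, by \eqref{mass} and the existence step. For $M=4\pi$ one takes the union over smaller balls. We have proved the following.

\begin{theorem}\label{class}
Every admissible functional has the form \eqref{quad} and is determined by its symbol. A real function $F$ is the symbol of an admissible functional on $\mathcal B_M$ if and only if it extends to a bounded holomorphic function on some $S_\epsilon$ and $M\le M_*(F)$. The corresponding equation is \eqref{eq}, with $F(\R)\Psi$ given by \eqref{calc}.
\end{theorem}

For example, $M_*=\infty$ for $E=pe^{-p^2}$, and $M_*=4\pi$ for the massless dispersion $E=c|p|$. For $E=\sin p$ there is no admissible functional on any ball.

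\subsection{Cauchy problem}\label{s42}

Let $F\in\mathcal A(\Omega)$ be real, and write $X_F=-\partial G_F$. We fix $\Delta$ and work with real pairs in $\OO_\Delta$. The field $X_F$ is continuous from $\OO_\Delta$ to $H^{-1}$.

\paragraph{Regularized flows.}
Put $X_n=X_{F_n}$. By \eqref{bound} and \eqref{reg}, this field is bounded in $L^2$ on each set where $\|\Psi\|$ is bounded above and $\inf_{0\neq z\notin\Delta}|a|$ is bounded below. A uniform complex neighborhood of such a set is a set of the same kind, so $X_n$ is also Lipschitz there. By Section~\ref{s3} it conserves the mass and $a$. Hence it has a global analytic flow $\Phi_n^t$ on $\OO_\Delta$. All such flows commute, also for different $F$.

These flows preserve the Schwartz class. Indeed, for given $\gamma_w(x,t)$ the equation
\[
\psi_t=-\frac1{2\pi i}\int_\Gamma F_n(w)\,\partial(w-D)^{-1}(\gamma_w\psi)\,dw
\]
is linear in $\psi$. If $\psi\in C_tH^{j-1}$, then \eqref{sys} bounds $\gamma_w$ in $L^\infty$ and $\partial\gamma_w$ in $H^{j-1}$ by powers of $|w|+|w|^{-1}$. The right side is then a bounded operator on each weighted space $\langle x\rangle^{-l}H^j$. The claim follows by induction on $j$.

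\paragraph{Invariant sets.}
We use the following theorem of Harrop-Griffiths, Killip and Vi\c san \cite{HKV}. \emph{Let a set of Schwartz functions be bounded and equicontinuous in $L^2$. Then so is the set of all Schwartz functions that have the same determinant $a$ as one of its elements.}

Let $\mathcal K\subset\OO_\Delta$ be compact. The partial sums of sufficiently high order of the Hermite expansions of its elements form a precompact subset of $\OO_\Delta$. We apply the theorem to this subset, and denote by $\II$ the $L^2$ closure of the resulting set. Then $\II$ contains $\mathcal K$, is bounded and equicontinuous, and is invariant under all regularized flows. On $\II$, $|a|$ is uniformly bounded below outside $\Delta$.

On this set
\begin{equation}\label{unif}
\sup_\II\|X_F-X_n\|_{H^{-1}}\to0 .
\end{equation}
For the linear part of \eqref{calc} this follows from equicontinuity. By \eqref{key}, the part $|w|>k$ of the integral contributes at most $C\|h_\Psi\|_{L^2(k,\infty)}$, which is uniformly small for large $k$. On the part $|w|\le k$ we use $\|\partial N_w\|\le C$ and $\int|F-F_n|\,|dw|\to0$.

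\paragraph{Comparison of flows.}
The map $G_{F_n}$ is analytic with values in $H^1$, and its derivative is symmetric by \eqref{grad}. By duality, this derivative extends to a map from $H^{-1}$ to $L^2$. So $dX_n$ is a bounded operator on $H^{-1}$, and it depends continuously on $\psi\in L^2$. By the variational equation the same holds for $d\Phi_n^t$. This has two consequences:
\begin{itemize}
\item the chain rule for $\Phi_n^t$ is valid along every curve in $C_tL^2\cap C^1_tH^{-1}$;
\item the commutation relation $d\Phi^t_n\,X_l=X_l\circ\Phi_n^t$ passes to the limit in $H^{-1}$, and gives $d\Phi_n^t\,X_F=X_F\circ\Phi_n^t$.
\end{itemize}
Now let $\psi\in C([0,t];\OO_\Delta)$ be any distributional solution of \eqref{eq}. It belongs to $C^1_tH^{-1}$. Differentiating $\Phi_n^{t-s}\psi(s)$ in $s$, we get
\begin{equation}\label{duh}
\psi(t)-\Phi_n^t\psi(0)=\int_0^t(X_F-X_n)\big(\Phi_n^{t-s}\psi(s)\big)\,ds .
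\end{equation}
Take $\mathcal K=\psi([0,t])$. By \eqref{unif}, $\psi(t)=\lim\Phi_n^t\psi(0)$. A solution in $\mathcal U_\Omega$ stays in one $\OO_\Delta$ for a short time, so this proves uniqueness.

For existence we apply \eqref{duh} with $F_l$ in place of $F$. It shows that $\Phi_n^t\psi_0$ is a Cauchy sequence in $H^{-1}$, uniformly for $\psi_0\in\II$ and bounded $t$. By equicontinuity it is uniformly Cauchy in $L^2$. The limit $\Phi_F^t\psi_0$ lies in $\II$, and it solves \eqref{eq} by \eqref{unif}. It is jointly continuous on $\mathbb R\times\mathcal K$ for each compact $\mathcal K$, and therefore on $\mathbb R\times\OO_\Delta$. We arrive at the following result.

\begin{theorem}\label{gwp}
Let $F\in\mathcal A(\Omega)$ be real. For every $\psi_0\in\mathcal U_\Omega$, equation \eqref{eq} has a solution $\psi\in C(\mathbb R;\mathcal U_\Omega)$ with $\psi(0)=\psi_0$. On any time interval it is the only distributional solution that is continuous with values in $\mathcal U_\Omega\subset L^2$. The flow $\Phi_F^t\psi_0$ is jointly continuous in $(t,\psi_0)$, and it conserves the mass and $a(z)$.
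\end{theorem}

The derivation of \eqref{duh} also applies when $\Phi_n$ regularizes another symbol $\tilde F$. Let $\mathcal J\subset\II$ be any closed set that is invariant under the regularized flows. Letting $n\to\infty$, we obtain for $\psi_0\in\mathcal J$ and any $\sigma$
\begin{equation}\label{comp}
\|\Phi_F^t\psi_0-\Phi_{\tilde F}^t\psi_0\|_{H^\sigma}\le|t|\,\sup_{\mathcal J}\|G_F-G_{\tilde F}\|_{H^{\sigma+1}} .
\end{equation}

\section{Relativistic DNLS}\label{s5}

For the dispersion $E=\sqrt{m^2c^4+c^2p^2}$ we have
\[
F_c(p)=\frac{E(p)-mc^2}p\in\mathcal A(\Omega_c),\qquad\Omega_c=\mathbb C\setminus\{\pm ik:k\ge mc\}.
\]
We define RDNLS as \eqref{eq} with $F=F_c$, and write $\mathcal U_c$ and $\Phi_c^t$ for its phase space and flow. The classical integral for the square root gives
\[
F_c=\frac1{2m}\int_{mc}^\infty f_k\,d\nu_c(k),\qquad f_k(p)=\frac{k^2p}{k^2+p^2},\qquad d\nu_c=\frac{4mc}\pi\,\frac{\sqrt{k^2-m^2c^2}}{k^3}\,dk .
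\]
Here $\nu_c$ is a probability measure, and $\int|f_k|\,d\nu_c$ is bounded on $\Gamma$ and on $\mathbb R$. So by \eqref{key} and Fubini's theorem, in the weak sense,
\begin{equation}\label{avg}
G_{F_c}=\frac1{2m}\int G_{f_k}\,d\nu_c(k),\qquad G_{f_k}=-\frac{k^2}2\,(u_{ik}+u_{-ik}).
\end{equation}
Thus RDNLS is an average of the regularized DNLS flows of \cite{KNV}.

\subsection{Solitons and mass threshold}

Put $\zeta=mc\sinh(\chi+i\varphi)$ with $0<\varphi<\pi/2$. With the rest energy restored, \eqref{sol} gives the solution
\[
\psi=\exp\Big(-\frac{imc^2\cos\varphi}{\cosh\chi}\,t\Big)\,Q(x-ct\tanh\chi),\qquad\eta=mc\sin\varphi\cosh\chi .
\]
Its speed is less than $c$. Its decay length and its internal frequency are both reduced by the Lorentz factor $\cosh\chi$. If $|\zeta|>mc$, then $\|\R^n\Psi\|$ grows like $|\zeta|^n$. So the series of \cite{PL} diverges on this exact solution.

The branch points $\pm imc$ give $M_*(F_c)=2\pi$, and $\mathcal B_{2\pi}\subset\mathcal U_c$ by \eqref{mass}. Let $\zeta$ approach a point $ik$, $k>mc$, from the two sides, with $b$ fixed. The data converge to the same function, of mass $2\pi$. The velocities converge to the two values $\pm c\sqrt{1-m^2c^2/k^2}$. So $\Phi_c^t$, $t\ne0$, has no continuous extension to this function.

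Nevertheless, $\mathcal U_c$ is dense. Suppose that a nonempty open set does not meet it. In this set choose a potential with the smallest number of eigenvalues on the upper cut, counted with multiplicity. Surround these eigenvalues by small circles. By minimality, for all nearby potentials the enclosed eigenvalues remain on the cut. Their sum $\Lambda$ is therefore nonzero and purely imaginary. Let $\Pi$ and $\Pi'$ be the Riesz projections of $\R$ for these circles and for the conjugate ones. By \eqref{grad},
\[
d\Lambda=-\tfrac i2\langle\R\Pi\Psi,\cdot\rangle,\qquad d\bar\Lambda=\tfrac i2\langle\R\Pi'\Psi,\cdot\rangle .
\]
Since $\Lambda+\bar\Lambda=0$, we get $\R\Pi\Psi=\R\Pi'\Psi$. These vectors lie in independent spectral subspaces, so both vanish and $\Lambda$ is locally constant. But the scaling multiplies $\Lambda$ by $\lambda$, which is a contradiction. Together with Theorems~\ref{class} and~\ref{gwp}, this proves the next statement.

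\begin{theorem}\label{rel}
RDNLS is globally well-posed, with unconditional uniqueness, on the open dense set $\mathcal U_c\subset L^2$. This set contains $\mathcal B_{2\pi}$, where RDNLS is the only admissible equation with relativistic dispersion. For $M>2\pi$, no such equation exists on $\mathcal B_M$, and the flow has no continuous extension to $\mathcal B_M$.
\end{theorem}

\subsection{Nonrelativistic limit}

Every $\psi_0\in L^2$ has finitely many eigenvalues on the imaginary axis. So $\psi_0\in\mathcal U_c$ for all large $c$, with the same $\Delta$. Let $T_n$ be the Taylor polynomial of $F_c$ of degree $2n-1$. The equation $\psi_t=-\partial G_{T_n}$ is the $n$-th truncation of the series of \cite{PL}. For $n=1$ it is \eqref{dnls}.

\paragraph{Schwartz data.}
Let $\II$ be the $L^2$ closure of the set of Schwartz functions with the same determinant as $\psi_0$. We first show that it is bounded in every $H^j$.

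The expansion of $\log a$ at infinity contains the functional $\|\partial^j\psi\|^2+\cdots$ \cite{KN,BLP}. Its other terms are integrals of monomials with $2l+2$ factors and $2j-l$ derivatives, where $l\ge1$. Integrating by parts, we may assume that at most one factor carries $j$ derivatives and none carries more. We estimate the two highest factors in $L^2$, by interpolation. For the other factors, equicontinuity and the Gagliardo--Nirenberg inequality give
\[
\|\partial^i\psi\|_\infty\le\varepsilon\|\partial^j\psi\|^{(i+1/2)/j}+C_\varepsilon,\qquad i<j,
\]
for any $\varepsilon>0$. The exponents add up to $2$. So these terms can be absorbed, and the bound follows.

It follows that $\R-\R_0$ is bounded on $H^j$ for $j\ge1$, uniformly on $\II$. For large $k$ the Neumann series then bounds $k^2(k^2+\R^2)^{-1}$ on $H^j$ by a constant. We insert into \eqref{avg} the identity
\[
f_k(p)=\sum_{l<n}\frac{(-1)^lp^{2l+1}}{k^{2l}}+\frac{(-1)^n}{k^{2n}}\,\frac{k^2}{k^2+p^2}\,p^{2n+1}.
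\]
The sum integrates to $T_n$, and for large $c$ we obtain
\begin{equation}\label{rem}
\sup_\II\|G_{F_c}-G_{T_n}\|_{H^{j+1}}\le Cc^{-2n}.
\end{equation}

Now fix $c$ and put $T^\varepsilon=T_n/(1+\varepsilon^2p^2)^n$. For small $\varepsilon$, Theorem~\ref{gwp} applies to this symbol. The same resolvent bound gives $G_{T^\varepsilon}\to G_{T_n}$ in every $H^j$, uniformly on $\II$. By \eqref{comp}, $\Phi^t_{T^\varepsilon}\psi_0$ converges in every $H^j$, locally uniformly in $t$. The limit is a global solution $\psi^{(n)}(t)\in\II$ of the truncated equation. By \eqref{comp} and \eqref{rem}, its distance from $\Phi_c^t\psi_0$ in $H^j$ is at most $C|t|c^{-2n}$. For $n=1$ it is the classical DNLS solution, because smooth solutions of \eqref{dnls} are unique.

For a soliton, the pairs $(\alpha,\beta)$ of the two equations differ by a quantity of exact order $c^{-2n}$, by \eqref{sol}. So the estimate cannot be improved.

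\paragraph{Rough data.}
Let $\psi_0\in H^s$ with $\frac16\le s<\frac12$. Here we use \cite[Theorem~4.3]{KNV}, whose mass restriction was removed in \cite{HKV}. \emph{Let a set of Schwartz functions be bounded and equicontinuous in $H^s$. Then so is the union of the $L^2$-connected components of the level sets of $a$, within the Schwartz class, that meet it.}

We apply this to a Schwartz sequence converging to $\psi_0$ in $H^s$, and let $\mathcal J$ be the $L^2$ closure of the union. This set is invariant under the regularized flows. It is bounded and equicontinuous in $H^s$, and therefore in $L^3$.

Let $z=\pm ik$ and $k\to\infty$. Then $\gamma\to1$ in $L^\infty$, uniformly on $\mathcal J$. The operator $z(z\mp D)^{-1}$ is convolution with an approximate identity. So \eqref{sys} gives $zu\to\psi$ and $zv\to\bar\psi$ in $L^3$, uniformly on $\mathcal J$. By \eqref{P}, the first component of $z^2N_z$ is
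\[
z(z-D)^{-1}\Big[\frac{2\psi\,(zu)(zv)}{1+\gamma}\Big],
\]
and it tends to $|\psi|^2\psi$ in $H^{-2}$. It follows from \eqref{avg} that
\[
2mG_{F_c}\to D\psi+|\psi|^2\psi\quad\text{in }H^{-2},\text{ uniformly on }\mathcal J .
\]
By \eqref{comp} and equicontinuity, $\Phi_c^t$ converges in $H^s$, uniformly on $\mathcal J$ and for bounded $t$. The limit is continuous in $L^2$, and on Schwartz data it is the DNLS flow. Hence it is the DNLS flow of \cite{KNV,HKNV}, which is defined by continuous extension. We summarize the two cases.

\begin{theorem}\label{limit}
Let $\psi_0$ have arbitrary mass.
\begin{enumerate}
\item If $\psi_0\in H^s$ with $\frac16\le s<\frac12$, then $\Phi_c^t\psi_0$ converges as $c\to\infty$ to the solution of \eqref{dnls}, in $H^s$ and uniformly on bounded time intervals.
\item Let $\psi_0$ be a Schwartz function and $n,j\ge1$. There are $C$ and $c_0$ such that, for $c\ge c_0$, the $n$-th truncated equation has a global smooth solution $\psi^{(n)}$ with datum $\psi_0$ and
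\[
\|\Phi_c^t\psi_0-\psi^{(n)}(t)\|_{H^j}\le C|t|\,c^{-2n}\qquad\text{for all }t\in\mathbb R .
\]
The order $|t|c^{-2n}$ is optimal.
\end{enumerate}
\end{theorem}

\section{Conclusions}

We have replaced the formal series of \cite{PL} by a functional calculus for the recursion operator on $L^2$. Among bi-Hamiltonian equations with an analytic Hamiltonian, this construction is the only possible one. The dispersion is not arbitrary, because the solitons force it to be holomorphic. For the relativistic dispersion, this fixes the threshold $2\pi$ for all $m$ and $c$. RDNLS is globally well-posed below the threshold and for generic data above it. Its relativistic corrections form an asymptotic series, which may diverge.

Some questions are left open. The classification concerns Hamiltonians analytic on $L^2$, and hence bounded $F$. The nonrelativistic limit is proved in $H^{1/6}$, while both equations are well-posed in $L^2$. Finally, the solitons have relativistic kinematics, but we do not claim that the equation is Lorentz invariant.

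\end{document}
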